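\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}_{even}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title{Counting and packing Hamilton cycles with one switching lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Ferber, Krivelevich and
Sudakov on Hamilton cycles in dense graphs and oriented graphs. One says that
an $n$-vertex oriented graph with all in- and outdegrees close to $cn$, where
$c>3/8$, has $((c+o(1))n/e)^n$ Hamilton cycles. The other says that a graph
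$G$ of minimum degree $(1/2+\eps)n$ has $(1-\eps)\reg(G)/2$ edge-disjoint
Hamilton cycles. Both follow from classical permanent estimates and a single
switching lemma, which is proved by following an Euler circuit. No earlier
Hamiltonicity theorem for digraphs is used, and neither are the regularity
lemma, absorption or rotations.
\end{abstract}

\section{Introduction}

A cycle in a graph or digraph is a \emph{Hamilton cycle} if it visits all the
vertices. Degree conditions that force one such cycle usually force many, and
one may ask how many there are, or how many can be chosen edge-disjoint.
Ferber, Krivelevich and Sudakov \cite{FKS} proved an asymptotically sharp
theorem of each kind. Here we derive both theorems, at full strength, from
one elementary lemma.

By Dirac's theorem \cite{Dirac}, a graph on $n\ge3$ vertices with
$\delta(G)\ge n/2$ has a Hamilton cycle. Let $\reg(G)$ be the largest even
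$r$ such that $G$ has an $r$-regular spanning subgraph, or \emph{$r$-factor}.
No graph has more than $\reg(G)/2$ edge-disjoint Hamilton cycles, and K\"uhn,
Lapinskas and Osthus \cite{KLO} conjectured that this bound is attained under
Dirac's condition. An approximate version for regular graphs is due to
Christofides, K\"uhn and Osthus \cite{CKO}. The approximate version for all
graphs is Theorem 1.3 of \cite{FKS}.

\begin{theorem}\label{thm:pack}
Let $\eps>0$ and let $n$ be sufficiently large. If $G$ is an $n$-vertex graph
with $\delta(G)\ge(1/2+\eps)n$, then $G$ has at least $(1-\eps)\reg(G)/2$
edge-disjoint Hamilton cycles.
\end{theorem}

An \emph{oriented graph} is a digraph with no loops and at most one edge
between any two vertices. The in- and outdegree needed to force a Hamilton
cycle in an oriented graph is about $3n/8$. The lower bound is due to
H\"aggkvist \cite{Hag}. Kelly, K\"uhn and Osthus \cite{KelKO} matched it
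asymptotically, and Keevash, K\"uhn and Osthus \cite{KKO} exactly. Write
$h(G)$ for the number of Hamilton cycles of $G$. Cuckler \cite{Cuckler}
showed that $h(G)\ge n!/(2+o(1))^n$ for regular tournaments, and Theorem 1.7
of \cite{FKS} extends this down to the threshold.

\begin{theorem}\label{thm:count}
Given $c>3/8$ and $0<\eta<c$, there is $\eps>0$ with the following property
for all large $n$. If $G$ is an $n$-vertex oriented graph whose in- and
outdegrees all lie between $(c-\eps)n$ and $(c+\eps)n$, then
\[
\left(\frac{(c-\eta)n}{e}\right)^n\le h(G)\le
\left(\frac{(c+\eta)n}{e}\right)^n .
\]
Consequently $h(G)=((c+o(1))n/e)^n$ when $G$ is $cn$-regular.
\end{theorem}

Following Alon \cite{Alon} and Frieze and Krivelevich \cite{FK}, the proofs in
\cite{FKS} use permanents to find cycle factors with few cycles, and then turn
these into Hamilton cycles. For Theorem \ref{thm:pack} the second step is a
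case analysis of P\'osa rotations. For Theorem \ref{thm:count} it uses a
random set of reserved vertices, the theorem of \cite{KKO}, and the theorem of
K\"uhn, Osthus and Treglown \cite{KOT} that robust outexpanders are
Hamiltonian. A factor theorem from \cite{KO} is needed as well. The original
proofs of these two Hamiltonicity theorems rely on the regularity lemma. Lo
and Patel \cite{LP} replaced it by absorption, and DeBiasio \cite{DeB}
recently gave another regularity-free proof, based on containers and sorting
networks. The method of Ferber, Long and Sudakov \cite{FLS} for counting and
packing in oriented graphs also takes Hamiltonicity as a black box.

We keep the permanents and change the rest. Consider all cyclic orderings of
the vertices, and call a consecutive pair a \emph{gap} if it is not an edge.
Lemma \ref{lem:switch} says that any gap can be removed by cutting the
ordering into a bounded number of paths and rearranging them, and that a
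positive proportion of the ways to cut will work. The bounded cost gives
Theorem \ref{thm:pack}. The positive proportion gives Theorem \ref{thm:count}
by double counting. This count tolerates a small linear number of gaps, so it
needs no regular spanning subgraph, and only a crude bound on permutations
with many cycles. We quote only the two permanent estimates in Section
\ref{sec:per} and the textbook theorems of Euler, Petersen and Dirac.

Several ingredients have precedents. The walks in Lemma \ref{lem:switch} are
versions of the shifted walks of \cite{KelKO} and the alternating paths of
\cite{LP}. Rerouting through complete or dense bipartite graphs appears in
\cite{HT} and \cite{KOsurvey}. Dyer, Frieze and Jerrum \cite{DFJ} compared
the numbers of $2$-factors and Hamilton cycles in dense graphs by double
counting. Padding a nearly regular graph before estimating its permanent is
done in \cite{FLS}. The plan of Section \ref{sec:pack}, with a reserve graph
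to which discarded edges are returned, is that of \cite{FKS}, although our
reserve is simpler to construct.

\medskip\noindent{\bf Definitions and notation:}
The vertex set is always $V=\{1,\dots,n\}$, and $n$ is large in terms of all
constants. Paths, walks and cycles in digraphs are directed, and a path may be
a single vertex. For a digraph $D$, let $\delta^\pm(D)$ be the least in- or
outdegree, and let $e_D(S,T)$ be the number of pairs $(u,v)\in S\times T$ with
$uv\in E(D)$. The sets $S$ and $T$ may overlap. We regard a graph as a digraph
by giving each edge both directions. A \emph{tour} is a Hamilton cycle of the
complete digraph on $V$. Its \emph{gaps} with respect to $D$ are its edges
outside $E(D)$.

\section{Tools}

The only new statements in this section are those of Section \ref{sec:switch}.
The lemmas before them are standard, and we include their short proofs.

\subsection{Permanent estimates}\label{sec:per}

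Recall that $\per A=\sum_\sigma\prod_v A_{v\sigma(v)}$, where $\sigma$ runs
over all permutations of $V$.

\begin{theorem}[Br\'egman \cite{Bregman}]\label{thm:breg}
A $0$-$1$ matrix with positive row sums $d_1,\dots,d_n$ has permanent at most
$\prod_i(d_i!)^{1/d_i}$.
\end{theorem}

\begin{theorem}[Egorychev \cite{Ego}, Falikman \cite{Fal}]\label{thm:vdw}
A nonnegative $n\times n$ matrix whose rows and columns all sum to $d$ has
permanent at least $(d/n)^n\,n!$.
\end{theorem}

\subsection{Two counting facts}

For the rest of the paper put $s=\lceil n/\sqrt{\ln n}\,\rceil$, so that
$s=o(n)$ and $s!=e^{\omega(n)}$.

\begin{lemma}\label{lem:perm}
At most $e^{-\omega(n)}n!$ permutations of $V$ have $s$ or more cycles.
Moreover, there is an $n$-to-one map $\sigma\mapsto C_\sigma$ from
permutations to tours such that, if $\sigma$ has fewer than $s$ cycles, then
all but at most $s$ edges of $C_\sigma$ have the form $v\sigma(v)$.
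\end{lemma}

\begin{proof}
We use Foata's bijection. Write each cycle of $\sigma$ starting from its
largest element, sort the cycles in increasing order of these elements, and
erase the brackets. The resulting word determines $\sigma$, since the cycles
start at its left-to-right maxima. Reading the word cyclically gives
$C_\sigma$. If $\sigma$ has at least $s$ cycles, then its word has an
increasing subsequence of length $s$, and there are at most
$\binom ns n!/s!\le 2^nn!/s!$ such words.
\end{proof}

The second fact is the counting form of a theorem of Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{lem:box}
Fix $k$ and $\rho>0$. If $W\subseteq V^k$ and $|W|\ge\rho n^k$, then there
are $\Omega(n^{3k})$ sequences $(A_1,\dots,A_k)$ of $3$-element sets with
$A_1\times\dots\times A_k\subseteq W$.
\end{lemma}

\begin{proof}
Choose $a_i,b_i,c_i\in V$ for $1\le i\le k$ uniformly and independently. Let
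$p_j$ be the probability that $W$ contains
$\prod_{i\le j}\{a_i,b_i,c_i\}\times\prod_{i>j}\{a_i\}$. Given all choices
with index other than $j$, this event is the intersection of three independent
copies of the event defining $p_{j-1}$. By convexity $p_j\ge p_{j-1}^3$, and
hence $p_k\ge\rho^{3^k}$. Two of the chosen vertices coincide with probability
only $O(1/n)$.
\end{proof}

\subsection{Expanders}

We work with the following form of the robust expansion of \cite{KOT}.

\begin{definition}
Let $0<\nu\le\alpha\le1/2$. A digraph $D$ on $V$, possibly with loops, is an
\emph{$(\alpha,\nu)$-expander} if $\delta^\pm(D)\ge2\alpha n$ and
$e_D(S,T)\ge\nu n^2$ for all $S,T\subseteq V$ with $|S|,|T|\ge\alpha n$ and
$|S|+|T|\ge(1-\nu)n$.
\end{definition}

The degree conditions in both theorems are known to imply expansion; see
\cite{HT} and \cite[Section 13]{KO}.

\begin{lemma}\label{lem:exp}
Let $\alpha>0$. Suppose that either
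\begin{enumerate}[(i)]
\item $G$ is a graph with $\delta(G)\ge(1/2+2\alpha)n$, or
\item $G$ is an oriented graph with $\delta^\pm(G)\ge(3/8+2\alpha)n$.
\end{enumerate}
Then $G$ is an $(\alpha,\alpha^2)$-expander.
\end{lemma}

\begin{proof}
Let $|S|,|T|\ge\alpha n$ and $|S|+|T|\ge(1-\alpha^2)n$. In case (i) we may
assume that $|T|\ge(1-\alpha^2)n/2$. Then every vertex has at least $\alpha n$
neighbors in $T$, so $e_G(S,T)\ge\alpha^2n^2$.

In case (ii) suppose that $e_G(S,T)<\alpha^2n^2$. Put $d=\delta^\pm(G)$,
$X=S\setminus T$, $Y=T\setminus S$, $I=S\cap T$ and $Z=V\setminus(S\cup T)$.
Then
\[
d\le |X|/2+|Z|+2\alpha n,\qquad d\le |Y|/2+|Z|+2\alpha n,\qquad
2d\le n-|I|+2\alpha n .
\]
For the first inequality, note that $V=T\cup X\cup Z$ and
$e_G(X,X)\le|X|^2/2$. Average the outdegrees over $X$ if $|X|\ge\alpha n$, and
over $S$ otherwise. The second follows in the same way from indegrees. The
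third is trivial if $|I|<\alpha n$, and otherwise follows by averaging the
total degrees over $I$, which spans fewer than $\alpha^2n^2$ edges. Adding the
three inequalities and doubling gives $8d\le3n+3(|Z|-|I|)+12\alpha n$. Since
$|Z|-|I|=n-|S|-|T|\le\alpha n$, this contradicts $8d\ge(3+16\alpha)n$.
\end{proof}

Expanders have many short walks between any two vertices (compare
\cite[Section 3]{LP}).

\begin{lemma}\label{lem:walk}
Let $u,v$ be vertices, possibly equal, of an $(\alpha,\nu)$-expander $D$, and
let $\ell=\lceil1/\nu\rceil$. Then $D$ has at least $(\nu n)^\ell$ walks
$uw_1\dots w_\ell v$.
\end{lemma}

\begin{proof}
Let $S_1$ be the outneighborhood of $u$, and let $S_{i+1}$ be the set of
vertices with at least $\nu n$ inneighbors in $S_i$. Then
$e_D(S_i,V\setminus S_{i+1})<\nu n^2$. So if $|S_i|\ge\alpha n$, expansion
gives $|S_{i+1}|\ge\min\{(1-\alpha)n,\,|S_i|+\nu n\}$. By induction
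$|S_\ell|\ge(1-\alpha)n$, so $v$ has at least $\alpha n$ inneighbors in
$S_\ell$. Now choose $w_\ell\in S_\ell,\dots,w_1\in S_1$ in this order, with
at least $\nu n$ options each time.
\end{proof}

\subsection{Switchings}\label{sec:switch}

Expansion makes it easy to exchange a few edges of a tour, including a given
gap, for edges of the digraph while keeping all in- and outdegrees equal to
one. The difficulty is that the result may have several cycles. We therefore
cut the tour two or three times near each place of exchange. The short paths
between these cuts give enough freedom to reassemble a single cycle.

\begin{lemma}\label{lem:switch}
Given $\alpha$ and $\nu$, there are an integer $m$ and a constant $\gamma>0$
with the following property for all large $n$. Suppose that:
\begin{enumerate}[(i)]
\item $D$ is an $(\alpha,\nu)$-expander on $V$, and
\item $C$ is a tour and $f$ is an edge of $C$.
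\end{enumerate}
Then there are at least $\gamma n^{m-1}$ sets $X$ of $m$ edges of $C$, with
$f\in X$, such that the $m$ paths of $C-X$ can be joined into a tour by $m$
edges of $D$.
\end{lemma}

\begin{proof}
Write $v^+$ for the successor of $v$ on $C$, put $A^+=\{v^+:v\in A\}$, and let
$f=xx^+$.

\emph{Where to cut.} Define a digraph $D'$ by letting $uv\in E(D')$ if and
only if $uv^+\in E(D)$. As $e_{D'}(S,T)=e_D(S,T^+)$ for all $S$ and $T$, this
is also an $(\alpha,\nu)$-expander. Put $\ell=\lceil1/\nu\rceil$, $j=\ell+2$
and $k=2\ell+2$. Let $W$ be the set of tuples $(w_1,\dots,w_k)$ such that
$w_1\dots w_kw_1$ is a closed walk in $D'$ and $xw_1,w_jx\in E(D')$. Choosing
$w_1$ and $w_j$ first and applying Lemma \ref{lem:walk} twice, we get
$|W|\ge(\nu n)^k$.

Split the path $C-x$ into $q=\lceil k^2/\nu^k\rceil$ intervals whose sizes
differ by at most one. At most $(\nu n)^k/2$ tuples in $V^k$ contain $x$ or
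have two entries in one interval. Hence there are distinct intervals
$I_1,\dots,I_k$ such that $I_1\times\dots\times I_k$ contains at least
$(\nu n/q)^k/2$ members of $W$. By Lemma \ref{lem:box} there are
$\Omega(n^{3k})$ choices of $3$-element sets $A_i\subseteq I_i$ with
$A_1\times\dots\times A_k\subseteq W$. For each choice, discard one vertex
from each of $A_{j+1},\dots,A_k$, and put
\[
U=A_1\cup\dots\cup A_k,\qquad X=\{f\}\cup\{uu^+:u\in U\}.
\]
Then $X$ has $m:=2k+j+1$ edges. Each $X$ arises from $O(n^{k-j})$ choices, so
we obtain $\Omega(n^{m-1})$ different sets $X$. We show that all of them work.

\emph{How to rejoin.} Read indices modulo $k$. By the definition of $W$, the
digraph $D$ contains all edges
\begin{equation}\label{eq:edges}
\text{from $x$ to $A_1^+$,}\qquad\text{from $A_j$ to $x^+$,}\qquad
\text{and from $A_i$ to $A_{i+1}^+$ for every $i$.}
\end{equation}
The paths of $C-X$ start at the vertices of $U^+\cup\{x^+\}$ and end at the
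vertices of $U\cup\{x\}$. Since $I_i$ meets $U\cup\{x\}$ only in $A_i$, it
contains $|A_i|-1$ of these paths that start in $A_i^+$ and end in $A_i$. Call
them \emph{$i$-paths}. There are two $i$-paths for $i\le j$, and one for
$i>j$.

Using \eqref{eq:edges}, attach a $1$-path after the path that ends at $x$, and
attach a $j$-path before the path that starts at $x^+$. Now every path starts
in $U^+$ and ends in $U$. Form a directed multigraph $Q$ on $\{1,\dots,k\}$,
with loops allowed, in which each path from $A_{a+1}^+$ to $A_b$ is
represented by an arc from $a$ to $b$. The indegree of $i$ is the number of
paths ending in $A_i$, and its outdegree is the number starting in
$A_{i+1}^+$. Both equal $3$ for $1\le i<j$, and both equal $2$ for
$j\le i\le k$. Also $Q$ is connected, because for each $i$ an untouched
$i$-path remains and gives an arc from $i-1$ to $i$.

Thus $Q$ has an Euler circuit. List the paths in the cyclic order of this
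circuit. A path ending in $A_i$ is always followed by one starting in
$A_{i+1}^+$, so by \eqref{eq:edges} edges of $D$ join the paths into a tour.
\end{proof}

\begin{corollary}\label{cor:repair}
Given $\alpha$ and $\nu$, there are integers $m$ and $K$ such that, for large
$n$, every $(\alpha,\nu)$-expander $D$ on $V$ and every integer $g\ge0$
satisfy the following.
\begin{enumerate}[(i)]
\item A tour with at most $g$ gaps can be turned into a Hamilton cycle of $D$
by replacing at most $mg$ edges.
\item The number $N_g$ of tours with at most $g$ gaps is at most
$\binom{Kn+g}{g}h(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $f$ is a gap of $C$, then each set $X$ in Lemma \ref{lem:switch} yields a
tour $C'$ with fewer gaps. Repeating this proves (i).

For (ii), count the triples $(C,f,X)$ of this kind in which $C$ has exactly
$g\ge1$ gaps. A triple is determined by $C'$ together with the list of the $m$
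tails of the edges of $X$, in their order on $C$ starting from $f$. Indeed,
cutting $C'$ after these vertices recovers the paths of $C-X$, and the list
gives their order. Hence
\[
(N_g-N_{g-1})\cdot g\cdot\gamma n^{m-1}\le N_{g-1}\cdot n^m .
\]
So $N_g\le\frac{Kn+g}{g}N_{g-1}$ with $K=\lceil1/\gamma\rceil$, and (ii)
follows by induction from $N_0=h(D)$.
\end{proof}

\section{Counting Hamilton cycles in oriented graphs}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $\alpha=(c-3/8)/3$, and let $K$ be given by Corollary \ref{cor:repair}
with $\nu=\alpha^2$. Choose $0<\beta<1/2$ so small that
$\lambda:=(e(K+1)/(2\beta))^{2\beta}$ satisfies $c/\lambda>c-\eta$. Then
choose $0<\eps<\min\{\alpha,\eta,1/9\}$ so small that
\begin{equation}\label{eq:eps}
2(9\eps)^\beta<c\qquad\text{and}\qquad\frac{c}{(1+9\eps)\lambda}>c-\eta .
\end{equation}
By Lemma \ref{lem:exp}, $G$ is an $(\alpha,\alpha^2)$-expander. Let $A$ be its
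adjacency matrix. Theorem \ref{thm:breg} and Stirling's formula give
$h(G)\le\per A\le((c+\eps+o(1))n/e)^n$, which proves the upper bound.

For the lower bound, put $d=(c+2\eps)n$. The numbers $a_u=d-d^+(u)$ and
$b_v=d-d^-(v)$ lie in $[\eps n,3\eps n]$, and
$L:=\sum_ua_u=\sum_vb_v\ge\eps n^2$. The matrix with entries
\[
B_{uv}=A_{uv}+a_ub_v/L\le A_{uv}+9\eps
\]
has all row and column sums equal to $d$. So $\per B\ge c^nn!$ by Theorem
\ref{thm:vdw}.

Each permutation $\sigma$ contributes at most $(1+9\eps)^n\le2^n$ to
$\per B$. By Lemma \ref{lem:perm}, those with at least $s$ cycles contribute
$o(c^nn!)$ in total. Those for which at least $\beta n$ pairs $v\sigma(v)$ are
not edges of $G$ contribute at most $2^n(9\eps)^{\beta n}n!$, which is
$o(c^nn!)$ by \eqref{eq:eps}. Hence at least $\frac12(c/(1+9\eps))^nn!$
permutations are of neither type. For each of them the tour $C_\sigma$ has at
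most $\beta n+s\le g:=\lfloor2\beta n\rfloor$ gaps, and each tour arises at
most $n$ times. Since $\binom{Kn+g}{g}\le\lambda^n$, Corollary
\ref{cor:repair}(ii) and \eqref{eq:eps} give
\[
h(G)\ge\frac{n!}{2n}\left(\frac{c}{(1+9\eps)\lambda}\right)^n
\ge\left(\frac{(c-\eta)n}{e}\right)^n. \qedhere
\]
\end{proof}

\section{Packing Hamilton cycles in undirected graphs}\label{sec:pack}

\begin{proof}[Proof of Theorem \ref{thm:pack}]
Write $\reg(G)=2d$. By Dirac's theorem we can remove at least $\eps n/2$
Hamilton cycles from $G$ one after another, so $d\ge\eps n/2$. Put
$p=\eps/4$, $\alpha=\eps^2/16$ and $\nu=p\alpha^2/2$. By Lemma \ref{lem:exp},
$G$ is an $(\alpha,\alpha^2)$-expander.

We first set aside an expander $H$. Let $R$ be a $2d$-factor of $G$. By
Petersen's theorem it splits into $d$ edge-disjoint $2$-factors, with
adjacency matrices $P_1,\dots,P_d$. Select each factor independently with
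probability $p$, and let $\xi_i$ indicate that the $i$th is selected. Put
$M=\sum_i(\xi_i-p)P_i$. In the expansion of $\mathbb E\tr M^4$, every term in
which some index occurs exactly once vanishes. At most $3d^2$ terms remain,
each at most $16n$. So we can fix an outcome with $\tr M^4=O(n^3)$. All
eigenvalues of the symmetric matrix $M$ are then $O(n^{3/4})$ in absolute
value, and so the union $R'$ of the selected factors satisfies
\[
|e_{R'}(S,T)-p\,e_R(S,T)|=|\mathbf 1_S^{\top}M\mathbf 1_T|=O(n^{7/4})
\qquad\text{for all }S,T\subseteq V.
\]
Taking $S=T=V$ shows that $(1+o(1))pd$ factors were selected. Thus
$H=(G-R)\cup R'$ has $\delta(H)\ge pd\ge2\alpha n$, and
$e_H(S,T)\ge p\,e_G(S,T)-o(n^2)$ for all $S$ and $T$. It follows that
\begin{itemize}
\item[$(*)$] every graph on $V$ that has the same degrees as $H$, and contains
all but $o(n^2)$ edges of $H$, is an $(\alpha,\nu)$-expander.
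\end{itemize}

Next we find $t=\lceil(1-\eps)d\rceil$ edge-disjoint $2$-factors
$F_1,\dots,F_t$ of $G-H$, each with fewer than $s$ cycles. Orient every cycle
of every unselected factor cyclically. This makes $G-H$ an oriented graph
whose in- and outdegrees are all equal, and at least $(1-\eps/2)d$. After
fewer than $t$ spanning unions of disjoint directed cycles have been removed,
the degrees are still equal, and at least $\eps d/2\ge\eps^2n/4$. By Theorem
\ref{thm:vdw}, there are then at least $(\eps^2/4)^nn!$ permutations $\sigma$
for which every $v\sigma(v)$ is a remaining edge. By Lemma \ref{lem:perm}, one
of them has fewer than $s$ cycles. Its cycles have length at least $3$, since
the graph is oriented, so it gives the next $2$-factor.

Finally we turn each $F_i$ into a Hamilton cycle. Let $H_0=H$, and suppose
that $H_{i-1}$ is an $(\alpha,\nu)$-expander. Then so is $H_{i-1}\cup F_i$. By
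Lemma \ref{lem:perm}, some tour has at most $s$ edges outside $F_i$. So by
Corollary \ref{cor:repair}(i), the graph $H_{i-1}\cup F_i$ has a Hamilton
cycle $C_i$ with at most $(m+1)s$ edges outside $F_i$. Put
\[
H_i=(H_{i-1}\cup F_i)-C_i .
\]
By induction $C_1,\dots,C_i,H_i,F_{i+1},\dots,F_t$ are edge-disjoint subgraphs
of $G$. As $F_i$ and $C_i$ are both $2$-regular, $H_i$ has the same degrees as
$H$. It misses at most $i(m+1)s\le(m+1)sn=o(n^2)$ edges of $H$. By $(*)$ it is
an $(\alpha,\nu)$-expander, and the process continues until it has produced
$C_1,\dots,C_t$.
\end{proof}

\section{Concluding remarks}

Applied to an arbitrary tour, Corollary \ref{cor:repair}(i) shows that every
large $(\alpha,\nu)$-expander is Hamiltonian. A robust
$(\nu,\tau)$-outexpander with $\delta^\pm\ge2\tau n$ is a
$(\tau,\nu^2/4)$-expander (see \cite[Section 3]{DeB}), so this also reproves
the theorem of K\"uhn, Osthus and Treglown \cite{KOT}. The price of the short
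argument is in the constants. Because of Lemma \ref{lem:box} it needs $n$ to
be doubly exponential in $1/\nu$, whereas Lo and Patel \cite{LP} obtain a
polynomial bound.

Section \ref{sec:count} uses the assumptions that $G$ is oriented and $c>3/8$
only to obtain expansion. The estimate of Theorem \ref{thm:count} therefore
holds for all nearly regular expanders, with $\eps$ depending also on $\alpha$
and $\nu$.

The authors of \cite{FKS} point to the lack of a directed analog of P\'osa
rotations as the obstacle to using their packing argument in oriented graphs.
Such packings were later obtained in \cite{FLS} by a different method. For
dense expanders Lemma \ref{lem:switch} supplies an analog, since it never
reverses a path. It would be interesting to know whether a similar lemma holds
with $\gamma$ only exponentially small in a power of $1/\nu$.

\end{document}
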